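# Existence and uniqueness of solitary waves in cylindrical clouds of Bose-Einstein condensed atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitary waves of the three-dimensional Gross-Pitaevskii equation in a harmonic waveguide, with no one-dimensional approximation. At every density they are shown to exist for an open set of velocities of full measure below the Landau critical velocity. When the line density times the scattering length is at most 0.22, there is exactly one wave for each subsonic velocity.

A long condensate confined in two directions acts as a channel for non-linear waves. Jackson, Kavoulakis, and Pethick [1] calculated the solitary waves of this channel by assuming that the transverse wavefunction follows the local number of atoms per unit length. At low density they found one depression for each subsonic velocity. At the high densities of the experiments they discussed, their assumption requires a relative depth well below one percent, and they left open what happens when the motion is not one-dimensional.

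For the harmonic trap, later knowledge is mainly numerical. Komineas and Papanicolaou [2] computed branches of solitons, vortex rings, and solitonic vortices at selected densities; see also Ref. [3]. The rigorous results known to us concern a uniform background. In free space, waves exist at every subsonic velocity [4,5,6]. In flat channels they have been constructed at fixed momentum [7], at rest [8], and near critical widths [9], where the extension to harmonic traps is noted to be more delicate. For certain non-local one-dimensional models they exist at almost every velocity below the Landau velocity [10].

In this paper we treat the harmonic trap itself, at prescribed velocity and with no restriction on the amplitude. For arbitrary density we combine the phase-slip picture of Langer and Ambegaokar [11] with Struwe's monotonicity argument [12], which was applied to Gross-Pitaevskii waves in Refs. [5,10]. For low density we show that the lowest transverse mode determines the entire wave. This is an explicit version of the spectral-gap reduction of elliptic equations in cylinders [13]. We begin with notation and with estimates needed in both cases.

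We set $\hbar=m=\omega_\perp=1$ and absorb the interaction constant in the wavefunction. A wave $\Psi=e^{-i\mu t}\psi(x,y,z-ut)$ obeys

$$-\tfrac12\psi''+iu\psi'+(H-\mu+|\psi|^2)\psi=0,\qquad H=\tfrac12(-\nabla_\perp^2+r^2),\tag{1}$$

where $r^2=x^2+y^2$ and primes on functions of $z$ denote $\partial_z$. We write $\langle a,b\rangle={\rm Re}\int a^*b\,dx\,dy$, $\|a\|^2=\langle a,a\rangle$, and $\|a\|_H^2=\langle a,Ha\rangle$. The eigenvalues of $H$ are $1,2,3,\dots$, and its axially symmetric ones are $1,3,\dots$. Its normalized ground state is $\phi_0$. The symbols $C$ and $\kappa$ stand for positive constants that may change from line to line.

For $\mu>1$, it is standard that

$$G_\mu(\phi)=\langle\phi,(H-\mu)\phi\rangle+\tfrac12\big\||\phi|^2\big\|^2\tag{2}$$

has a unique minimizer up to a phase. This ground state $g=g_\mu$ is positive, bounded, and axially symmetric. It is the only positive solution of $L_-g=0$, where $L_-=H-\mu+g^2$. The operator $L_+=L_-+2g^2$ is strictly positive, and $h=\partial_\mu g=L_+^{-1}g>0$.

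Let $\sigma_0$ be the number of atoms per unit length and $a_{\rm sc}$ the scattering length. Then $N=\|g\|^2=4\pi a_{\rm sc}\sigma_0$, and the sound speed is given by $c^2=N/N_\mu$, with $N_\mu=dN/d\mu=2\langle g,h\rangle$. By a *solitary wave* we mean a solution of Eq. (1) with $0<E<\infty$, where

$$E=\int\big[\tfrac12\|\psi'\|^2+W(\psi)\big]dz,\qquad W(\phi)=G_\mu(\phi)-G_\mu(g)=\langle\phi,L_-\phi\rangle+\tfrac12\big\||\phi|^2-g^2\big\|^2.\tag{3}$$

The lowest Bogoliubov frequency $\omega(k)$ is the best constant in

$$\langle\alpha,(L_++\tfrac12k^2)\alpha\rangle+\langle\beta,(L_-+\tfrac12k^2)\beta\rangle\ge2\omega(k)\Big|\int\alpha^*\beta\,dx\,dy\Big|.\tag{4}$$

By the Perron-Frobenius theorem, the optimal $\alpha,\beta$ may be taken positive and axially symmetric. The ratio $k/\omega(k)$ is the norm of $(L_++k^2/2)^{-1/2}(L_-/k^2+1/2)^{-1/2}$. It is continuous, tends to $1/c$ as $k\to0$, and tends to zero as $k\to\infty$. Thus the Landau velocity $c_L=\inf_{k>0}\omega(k)/k$ satisfies $0<c_L\le c$.

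Finally, we denote the amplitude of the lowest mode by $f(z)=\int\phi_0\psi\,dx\,dy=se^{i\theta}$, and put $s_0=\langle\phi_0,g\rangle$. Our results are the following.

**Theorem 1.** *At every density there is an open subset of $(-c_L,c_L)$ of full measure, each point of which is the velocity of an axially symmetric solitary wave. Every solitary wave with $|u|<c_L$ approaches a ground state exponentially at each end.*

**Theorem 2.** *Let $a_{\rm sc}\sigma_0\le0.22$. Then $c_L=c$, and for every $|u|<c$ there is exactly one solitary wave, up to translations and constant phases. It is axially symmetric and may be chosen so that $\psi(-z)=\psi^*(z)$, with $s$ strictly increasing in $|z|$. There is no solitary wave in the non-empty range $c^2<u^2\le3.14-2\mu$.*

We call a solution *bounded* if it has locally finite energy and $\sup_z\|\psi(z)\|<\infty$. Solitary waves are bounded, since $W(\phi)\ge\frac12\|\phi\|_H^2-C$. The function $\chi=e^{-iuz}\psi$ solves Eq. (1) with velocity zero and chemical potential $\nu=\mu+u^2/2$.

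Put $\rho=(|\chi|-g_\nu)_+$. Kato's inequality gives

$$(\|\rho\|^2)''\ge4\langle\rho,(H-\nu+3g_\nu^2)\rho\rangle\ge\kappa\|\rho\|^2 .$$

A bounded convex function is constant, so $\rho=0$. Every bounded solution therefore satisfies

$$|\psi|\le g_\nu .\tag{5}$$

Elliptic estimates now bound $\psi''$ and $H\psi$ in $L^2$ on unit intervals. Hence bounded solutions, with $u$ in a bounded set, form a compact family for locally uniform convergence in the norm $\|\psi'\|+\|\psi\|_H$. Each of them has two $z$-independent quantities,

$$J=\langle\chi',i\chi\rangle=\langle\psi',i\psi\rangle-u\|\psi\|^2,\qquad \Pi=\tfrac12\|\chi'\|^2-G_\nu(\chi).\tag{6}$$

Let $D(z)=\min_\vartheta\|\psi(z)-e^{i\vartheta}g\|$. Minimizing sequences of $G_\mu$ are compact, so $W$ has a positive lower bound wherever $D$ does. Also $|D(z_1)-D(z_2)|^2\le2E|z_1-z_2|$. Thus small energy makes $D$ uniformly small, and finite energy on the line implies $D\to0$ at both ends. A solitary wave consequently has the ground-state values

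$$J=-uN,\qquad \Pi=u^2N+\tfrac12\|g^2\|^2>0.\tag{7}$$

We next examine states close to the ground state. Where $s>0$ we write $\psi=e^{i\theta}(g+\xi)$ and $q=\theta'$. Then $\xi=\xi_1+i\xi_2$ satisfies $\langle\phi_0,\xi_2\rangle=0$, and $\|\xi\|\le CD$ when $D$ is small. For $v=(q,\xi)$ define

$$e(v)=q^2+\|\xi'\|^2+\|\xi\|_H^2,\qquad \|v\|_X^2=\int e(v)\,dz,$$

and the action

$$I_u(v)=\int\Big\{\tfrac12\|\xi'+iq(g+\xi)\|^2+W(g+\xi)-u\big[q(\|g+\xi\|^2-N)+\langle\xi',i\xi\rangle\big]\Big\}dz.\tag{8}$$

Note that $I_0=E$. The $\xi$-variation of $I_u$ vanishes on solutions of Eq. (1), and the derivative of the integrand with respect to $q$ is $J+uN$. A solution with $J=-uN$ is therefore stationary under both variations.

The quadratic part of $I_u$ is

$$Q_u=\int\Big\{\tfrac12\|\xi_1'\|^2+\tfrac12\|\xi_2'+qg\|^2+\langle\xi_1,L_+\xi_1\rangle+\langle\xi_2,L_-\xi_2\rangle-2u\langle\xi_1,\xi_2'+qg\rangle\Big\}dz.\tag{9}$$

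We have $Q_0\ge\kappa\|v\|_X^2$, because $\langle\phi_0,\xi_2'+qg\rangle=qs_0$ and $L_-$ is coercive on functions orthogonal to $\phi_0$. Take Fourier transforms in $z$ and apply Eq. (4) to $\alpha=\hat\xi_1$ and $\beta=\hat\xi_2+\hat qg/(ik)$. This gives $Q_u\ge(1-|u|/c_L)Q_0$. The inequality also holds for periodic $v$, where the mode $k=0$ is covered by continuity in $k$.

For $\|\xi\|\le1$, each higher-order term in the integrand of Eq. (8) is bounded by $C\|\xi\|e(v)$. This follows from the two-dimensional inequality $\int|\xi|^4dx\,dy\le C\|\xi\|^2\|\xi\|_H^2$. For a real Lipschitz function $\zeta(z)$, direct calculation with the bilinear form gives

$$Q_u(v,\zeta^2v)=Q_u(\zeta v)-\tfrac12\int\zeta'^2\|\xi\|^2dz .$$

Hence, uniformly for $u$ in a compact subset of $(-c_L,c_L)$, there is a $\delta>0$ such that

$$\kappa\|v\|_X^2\le I_u(v)\le C\|v\|_X^2,\tag{10}$$

$$I_u'(v)[\zeta^2v]\ge\int(\kappa\zeta^2-C\zeta'^2)\,e(v)\,dz .\tag{11}$$

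Equation (10) requires $D\le\delta$ everywhere. Equation (11) requires it only on the support of $\zeta$.

For a bounded solution with $J=-uN$, the left side of Eq. (11) is zero. Choose $\eta>0$ with $C\eta^2\le\kappa/2$. We may take for $\zeta$ a fixed cutoff times $\min(e^{\eta z},e^{\eta(2Z-z)})$ and let $Z\to\infty$, and similarly at the other end. We may also take $\zeta=e^{-\eta|z|}$. Together with elliptic estimates, these choices prove:

(a) *Let $|u|<c_L$, and let $\psi$ be a bounded solution with $J=-uN$. If $D\le\delta$ for large $|z|$, then $E<\infty$, and $\|\psi-e^{i\theta_\pm}g\|_H+\|\psi'\|=O(e^{-\eta|z|})$ as $z\to\pm\infty$ for some constants $\theta_\pm$. If $D\le\delta$ everywhere, $\psi$ is a ground state.*

This includes the last assertion of Theorem 1.

We now construct waves at arbitrary density. Complex conjugation reverses $u$, so we take $u>0$ and let $\lambda=1/u$ range over a compact interval above $1/c_L$. On axially symmetric functions of integer period $\ell$ in $z$, consider

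$$F_\lambda=\lambda E-\int_0^\ell\langle\psi',i\psi\rangle\,dz,$$

where $E$ is the energy per period. We use the norm whose square is $\int_0^\ell(\|\psi'\|^2+\|\psi\|_H^2)\,dz$. Critical points of $F_\lambda$ solve Eq. (1).

There is an $E_0>0$, independent of $\ell$, such that $E\le E_0$ implies $D\le\delta$. The phase $\theta$ then has a winding number $n$, and $F_\lambda=\lambda I_u-2\pi nN$. By Eq. (10),

$$\kappa E\le F_\lambda+2\pi nN\le CE\qquad(E\le E_0).\tag{12}$$

Let $M_\ell(\lambda)$ be the infimum, over continuous paths from $g$ to $ge^{2\pi iz/\ell}$, of the maximum of $F_\lambda$ along the path. Put $E_1=\kappa E_0/(2C)$, with the constants of Eq. (12). Take $\ell$ so large that the final energy, $2\pi^2N/\ell$, is below $E_1$.

The two ends have different winding numbers. A path through a point with $E\le E_1$ must therefore also contain a point with $E=E_0$ and the same $n$. Thus *at every point with $E\le E_1$, the value of $F_\lambda$ is at least $\kappa E_0/2$ below its maximum along the path.* In particular, $M_\ell>0$ and both ends lie at least this far below $M_\ell$.

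For an upper bound, let $\vartheta=2\pi\min(z,1)$ on $[0,\ell]$. Join $g$ linearly to $ge^{i\vartheta}$, and then change the phase linearly to $2\pi z/\ell$. This path gives $M_\ell\le C$ uniformly in $\ell$.

Since $E\ge0$, the function $M_\ell(\lambda)$ is non-decreasing, and Fatou's lemma gives

$$\int\liminf_{\ell\to\infty}\frac{dM_\ell}{d\lambda}\,d\lambda\le C .$$

For almost every $\lambda$ there is therefore a finite $A$ such that $dM_\ell/d\lambda\le A$ for infinitely many $\ell$. Fix such a $\lambda$ and such an $\ell$, and write $M=M_\ell(\lambda)$.

For each small $t>0$ there is a path on which $F_{\lambda+t}\le M+(A+2)t$. Because $F_{\lambda+t}-F_\lambda=tE$, the points of this path with $F_\lambda\ge M-t$ have $E\le A+3$. By the preceding observation they also have $E\ge E_1$. Let $S=\{E_1\le E\le A+3\}$.

We claim that there is a critical point with $F_\lambda=M$ and $E_1/2\le E\le A+4$. Sets of bounded energy are bounded in norm. Moreover, $F_\lambda'$ is a linear isomorphism plus a compact map, so bounded sequences with $F_\lambda'\to0$ have convergent subsequences. If the claim failed, $\|F_\lambda'\|$ would thus be bounded away from zero near the level $M$ in a uniform neighborhood of $S$.

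The deformation lemma [14] then provides, for every sufficiently small $\varepsilon>0$, a continuous map with three properties. It never increases $F_\lambda$, it fixes points with $F_\lambda<M-2\varepsilon$, and it sends points of $S$ with $F_\lambda\le M+\varepsilon$ to $F_\lambda\le M-\varepsilon$. Applied to our path with $(A+2)t<\varepsilon$, it produces a path with the same ends and maximum below $M$. This contradiction proves the claim.

We must check that these periodic solutions do not spread out as $\ell\to\infty$. Suppose that one has $D\le\delta$ everywhere. Equation (10) bounds $\|v\|_X$ and $I_u$, and then $M=\lambda I_u-2\pi nN$ bounds $n$, all independently of $\ell$. The constant $J+uN$ satisfies $|J+uN|\le Ce(v)^{1/2}$ at each $z$. Equation (11) with $\zeta=1$ therefore gives

$$\kappa\|v\|_X^2\le I_u'(v)[v]=2\pi n(J+uN)\le C\ell^{-1/2}\|v\|_X .$$

Thus $E\le C/\ell$, which contradicts $E\ge E_1/2$ for large $\ell$.

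After a translation, the periodic solutions consequently have $D(0)\ge\delta$. A subsequence converges to a solution on the line with $D(0)\ge\delta$ and $E\le A+4$. This is a solitary wave, so almost every velocity in $(-c_L,c_L)$ occurs.

To obtain an open set of velocities, we extend the variables $v$ through the core of the wave, where $s$ may vanish. For $R\ge0$, let $X_R$ consist of the axially symmetric pairs $v$ of finite norm such that $q$ is constant on $(-R,R)$ and $\langle\phi_0,\xi_2\rangle=0$ for $|z|\ge R$. Put $\psi=e^{i\int_0^zq}(g+\xi)$. Call $v$ *admissible* if $\langle\phi_0,g+\xi\rangle>0$ for $|z|\ge R$, which is an open condition.

The functional $I_u$ is a continuous polynomial on $X_R$. Up to a constant phase, every axially symmetric solitary wave with $|u|<c_L$ comes from an admissible critical point for some integer $R$. Conversely, admissible critical points solve Eq. (1), since every compactly supported variation of $\psi$ is represented by a variation of $v$, again up to a constant phase.

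(b) *For $|u|<c_L$, the Hessian of $I_u$ at an admissible critical point $v_0=(q_0,\xi_0)$ is Fredholm, and the elements of its kernel decay exponentially.*

To prove this, split a variation with a partition of unity in $z$, which introduces only compact terms. For large $|z|$ the Hessian is a small perturbation of $2Q_u$ and is coercive. On a bounded interval it equals, up to compact terms,

$$\int\big[\|\xi'+iq(g+\xi_0)\|^2+2\|\xi\|_H^2\big]dz .$$

Outside $(-R,R)$, the component of $\xi'+iq(g+\xi_0)$ along $i\phi_0$ is $qs$, with $s>0$. Inside, $q$ is a single number. The Hessian is therefore coercive up to compact terms, and hence Fredholm. For large $|z|$ it obeys the analog of Eq. (11), so the argument for (a) gives the decay.

By (b), Lyapunov-Schmidt reduction describes the critical pairs $(u,v)$ near a given one as the zero set of finitely many analytic functions of $u$ and finitely many other variables. In a small closed cube such a set has finitely many connected components [15]. Its velocities thus form a finite union of points and intervals.

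The spaces $X_R$ are separable, so countably many such neighborhoods cover all the admissible critical pairs with $E>0$ and $|u|<c_L$. The set of velocities is therefore a countable union of points and intervals. It differs from its interior by a countable set, and Theorem 1 follows.

We consider next the low-density regime. We shall assume that $\mu+c^2/2<1.57$, and will verify afterwards that this follows from $a_{\rm sc}\sigma_0\le0.22$. Only velocities with $\nu\le1.57$ are considered.

The difference $d$ of two bounded solutions obeys

$$-\tfrac12d''+iud'+(H-\mu+B)d=0,\qquad 0\le B\le3g_\nu^2.\tag{13}$$

Here $B(x,y,z)$ is a real symmetric $2\times2$ matrix acting on the real and imaginary parts of $d$. It is the derivative of $\psi\mapsto|\psi|^2\psi$, averaged along the segment between the two solutions, and its upper bound comes from Eq. (5). The linearization about a bounded solution has the same form.

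If $d$ is the difference between a solution and a rotated copy, its angular average vanishes. Then $(\|d\|^2)''\ge4(2-\nu)\|d\|^2$, which forces $d=0$. Hence all bounded solutions are axially symmetric, and we restrict ourselves to such functions from now on.

We need one numerical estimate. The oscillator of frequency $3/4$ gives $-\frac12\nabla_\perp^2\ge\frac34-\frac9{32}r^2$. The equation for $g_\nu$ then yields

$$\|g_\nu^2\|^2\le\int\big(\nu-\tfrac34-\tfrac7{32}r^2\big)_+\,g_\nu^2\,dx\,dy .$$

By the Schwarz inequality, $\|g_\nu^2\|^2\le(32\pi/21)(\nu-3/4)^3$. Since $\|\phi_0^2\|^2=1/(2\pi)$,

$$3\langle\phi_0,g_\nu^2\phi_0\rangle\le3\big[\tfrac{16}{21}(0.82)^3\big]^{1/2}<b\equiv1.95 .\tag{14}$$

What matters is that $b$ is smaller than the gap, 2, between the first two axially symmetric levels of $H$. Put $\Lambda=1.98$ and $\gamma^2/2=\Lambda+1-\nu$, and define

$$\|d\|_\gamma^2=\int e^{-2\gamma|z|}\|d\|^2dz,\qquad f_d=\int\phi_0d\,dx\,dy,\qquad |d|_z=|f_d(z)|+|f_d'(z)| .$$

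(c) *Every solution of Eq. (13) with $\|d\|_\gamma<\infty$ satisfies $\|d\|_\gamma\le C|d|_0$.*

For the proof, multiply $d$ by $e^{-iuz}$. This removes $iud'$, replaces $\mu$ by $\nu$, and preserves the bounds on $B$. Subtract $\phi_0$ times a smooth compactly supported function so as to make $f_d(0)=f_d'(0)=0$. The equation then has a right side $w$ whose norm $\|w\|_\gamma$ is at most $C$ times the original $|d|_0$.

Write $d=d_\parallel+d_\perp$, with $d_\parallel=\phi_0f_d$. Testing the equation with $e^{-2\gamma|z|}d_\perp$ and using $3-\nu-\gamma^2/2=2-\Lambda$, we find

$$(2-\Lambda)\|d_\perp\|_\gamma^2+\langle d_\perp,Bd\rangle_\gamma\le\|w\|_\gamma\|d_\perp\|_\gamma .\tag{15}$$

For $d_\parallel$, consider the half-line $z>0$ and extend by zero, which is allowed by the vanishing initial data. Conjugated by $e^{-\gamma z}$, the operator $-\frac12\partial_z^2+1-\nu+b/2$ is a Fourier multiplier of squared modulus

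$$(k^2/2-\Lambda+b/2)^2+\gamma^2k^2\ge(\Lambda-b/2)^2 .$$

Here we used $\gamma^2\ge\Lambda-b/2$. The other half-line is treated in the same way, so

$$(\Lambda-b/2)\|d_\parallel\|_\gamma\le\big\|(Bd)_\parallel-\tfrac b2d_\parallel\big\|_\gamma+\|w\|_\gamma .\tag{16}$$

The Schwarz inequality for the form $B$ and Eq. (14) give $\|(Bd)_\parallel\|^2\le b\langle d,Bd\rangle$. Consequently

$$\big\|(Bd)_\parallel-\tfrac b2d_\parallel\big\|_\gamma^2\le b\langle d_\perp,Bd\rangle_\gamma+\tfrac{b^2}4\|d_\parallel\|_\gamma^2 .$$

Squaring Eq. (16) and inserting this bound and Eq. (15), we obtain

$$\Lambda(\Lambda-b)\|d_\parallel\|_\gamma^2+b(2-\Lambda)\|d_\perp\|_\gamma^2\le C\|w\|_\gamma\big(\|d\|_\gamma+\|w\|_\gamma\big).$$

Both coefficients on the left are positive, which proves (c).

A bounded solution is thus determined by $f$ and $f'$ at one point. At a critical point $z_0$ of $s^2$, a constant phase makes $f$ real and $f'$ imaginary. The solution $\psi^*(2z_0-z)$ has the same data, so it equals $\psi$. Two such points would make the energy density periodic.

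A solitary wave therefore has exactly one critical point of $s^2$, which we call its center. The wave is symmetric about the center, and $s$ tends strictly monotonically to $s_0$ on each side. We call it a *depression* if $s<s_0$ and an *elevation* if $s>s_0$.

(d) *A bounded solution with constant $s$ and with the values (7) of $J$ and $\Pi$ is a ground state.*

Such a solution is non-zero because $\Pi>0$. It is symmetric about every point, so every translation acts on it as a phase, and $\chi=e^{ipz}\Phi(x,y)$. The function $\Phi$ is an eigenfunction of $H+|\Phi|^2$ with eigenvalue $\nu-p^2/2<2$. It must be the lowest eigenfunction, and hence equals $g_{\nu-p^2/2}$ up to a phase.

Let $\epsilon(N)=\|g\|_H^2+\frac12\|g^2\|^2$ be the ground-state energy per unit length, so that $d\epsilon/dN=\mu(N)$. Equation (6) shows that $\|\Phi\|^2$ is a critical point of

$$K(\tilde N)=\epsilon(\tilde N)-\nu\tilde N-\frac{J^2}{2\tilde N},\tag{17}$$

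with critical value $-\Pi$. Up to a constant, this is the effective potential of Ref. [1]. Two distinct critical points with the same value would force two zeros of the second derivative of $K$, by Rolle's theorem. It therefore suffices to show that $N^3/N_\mu$ is strictly increasing for $1<\mu\le1.57$, that is, $NN_{\mu\mu}<3N_\mu^2$.

Differentiating $L_+h=g$ gives

$$N_{\mu\mu}=6\|h\|^2-12\int gh^3\,dx\,dy<6\|h\|^2 .$$

The Schwarz inequality gives $N^2\le\langle g,L_+^{-1}g\rangle\langle g,L_+g\rangle$, and so

$$c^2\le\|g^2\|^2/N\le\mu-1 .\tag{18}$$

Write $h=h_1+h_2$, with $h_1$ parallel and $h_2$ orthogonal to $g$. The second axially symmetric eigenvalue of $L_-$ is at least $3-\mu$. Hence

$$(3-\mu)\|h_2\|^2\le\langle h,L_+h\rangle=\langle g,h\rangle=2c^2\|h_1\|^2\le2(\mu-1)\|h_1\|^2 .$$

Since $\mu<5/3$, we have $\|h_2\|<\|h_1\|$. Thus $NN_{\mu\mu}<12N\|h_1\|^2=3N_\mu^2$. It follows that $\|\Phi\|^2=N$ and $p=J/N=-u$, which proves (d).

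We now study the tails. Let $\mathcal N$ be the real vector space of solutions of Eq. (1) linearized about $g$ that have $\|d\|_\gamma<\infty$. By (c), $\dim\mathcal N\le4$. The space is invariant under translations and under $d(z)\mapsto d^*(-z)$. It contains $ig$ and $izg+uh$. For $u>0$, each $k>0$ with $\omega(k)=uk$ contributes two more dimensions, through the solutions

$$\alpha\cos(kz+\vartheta)+i\beta\sin(kz+\vartheta).\tag{19}$$

If $c_L<c$, any $u$ between them would give two such wavenumbers, and hence six dimensions. Therefore $c_L=c$.

The elements of $\mathcal N$ that decay exponentially at $-\infty$ form a space of dimension at most one. Indeed, this space, its reflection, and the span of $ig$ and $izg+uh$ are independent. If it is non-zero, it is spanned by $e^{\tau z}\Phi$ with $\tau>0$.

Moreover, ${\rm Re}f_\Phi\ne0$. Otherwise the unbounded solution $e^{\tau z}\Phi-e^{-\tau z}\Phi^*$ would have the same data at $z=0$ as a multiple of $ig$, contrary to (c). These facts survive a small change of $B$ in the following sense.

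(e) *Fix $|u|<c$ and $\eta>0$. Let $d_j$ be bounded solutions of Eq. (13) with $|d_j|_z=O(e^{\eta z})$ as $z\to-\infty$ and ${\rm Re}f_{d_j}(0)=0$. Suppose their coefficients $B_j$ tend to that of the ground state in $L^2(dx\,dy)$, uniformly on each half-line $z\le Z$. Then $d_j=0$ for large $j$.*

Suppose not. Choose $\eta_1>0$ smaller than $\eta$, and smaller than $\tau$ if $\tau$ exists. Let $z_j$ maximize $e^{-\eta_1z}|d_j|_z$ over $z\le0$. By (c) and elliptic estimates, a subsequence of $d_j(z_j+\cdot)/|d_j|_{z_j}$ converges to some $d\in\mathcal N$ with $|d|_0=1$.

We may assume that $-z_j\to Z\in[0,\infty]$. Then $|d|_z\le e^{\eta_1z}$ for $z\le Z$, so $d$ is a non-zero multiple of $e^{\tau z}\Phi$. If $Z=\infty$, this contradicts $\tau>\eta_1$. If $Z<\infty$, it contradicts ${\rm Re}f_d(Z)=0$. This proves (e).

Consider two depressions with the same subsonic velocity. By (a), we may choose their phases so that both tend exponentially to $g$ at $-\infty$. Translate each so that ${\rm Re}f$ first reaches $s_0-1/j$ at $z=0$. As $j\to\infty$, their difference satisfies the hypotheses of (e). The two waves therefore coincide up to a translation and a phase.

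Likewise, the bounded solutions of the equation linearized about a subsonic solitary wave that decay exponentially at $-\infty$ are multiples of $\psi'$. If there were two independent ones, a non-trivial combination would have ${\rm Re}f_d=0$ at any chosen point far to the left, contrary to (e).

We can now fill in the velocities missed by Theorem 1. Let $\psi_j$ be depressions centered at the origin, with $u_j\to u\in(-c,c)$. A subsequence converges to a bounded solution $\psi$ that satisfies Eq. (7) and has $s$ monotonic on each half-line. Every limit of its translates at $\pm\infty$ has constant $s$, and is a ground state by (d). Hence $D\to0$, and $\psi$ has finite energy by (a).

If $s(0)=s_0$, monotonicity would make $s_j\to s_0$ uniformly. Compactness and (d) would then give $\sup D_j\to0$, contradicting (a). Thus $\psi$ is a depression, and the velocities of depressions form a closed subset of $(-c,c)$. The same argument applies to elevations.

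The velocities of elevations also form an open set. An elevation has $s>0$ everywhere, so it is an admissible critical point in $X_0$. It lies in the subspace where $q$ is even and $\xi(-z)=\xi^*(z)$. An element $(\tilde q,\tilde\xi)$ of the kernel of the Hessian gives the linearized solution

$$d=e^{i\theta}\Big[\tilde\xi+i(g+\xi)\int_{-\infty}^z\tilde q\,\Big].$$

By (b), this is bounded and decays exponentially at $-\infty$. It is therefore a multiple of $\psi'$, and $(\tilde q,\tilde\xi)$ is a multiple of $(q',\xi')$, which has the opposite parity. On the symmetric subspace the Hessian is thus self-adjoint, Fredholm, and injective, and hence invertible. The implicit function theorem gives elevations at all nearby velocities.

At $u=0$, however, Eq. (5) gives $s\le s_0$. An open and closed subset of $(-c,c)$ that omits zero is empty, so there are no subsonic elevations. By Theorem 1 the velocities of depressions are dense in $(-c,c)$, and we have shown that they form a closed set. There is consequently exactly one wave at every subsonic velocity.

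Suppose next that there is a solitary wave with $u>c$ and $\nu\le1.57$. Then $\omega(k)=uk$ for some $k>0$, so $\mathcal N$ is spanned by $ig$, $izg+uh$, and the solutions (19). Let $z_j\to-\infty$ and put $d_j=e^{-i\theta(z_j)}\psi(z_j+\cdot)-g$. By (c), a subsequence of $d_j/|d_j|_0$ converges to a non-zero $d\in\mathcal N$ with $f_d(0)$ real.

The wave and the ground state have the same $J$, so $\langle d',ig\rangle-2u\langle g,d\rangle=0$. The average of this expression over $z$ is $N(1-u^2/c^2)$ times the coefficient of $izg+uh$. That coefficient therefore vanishes.

Since $s-s_0$ has one sign, ${\rm Re}f_d$ cannot change sign. As $\alpha>0$, this excludes the contribution (19). Only a multiple of $ig$ remains, and it vanishes because $f_d(0)$ is real. This contradiction excludes the supersonic wave.

It remains to verify our assumption on the density. Let $T$, $V$, and $U$ be the kinetic, trap, and interaction energies per particle in the ground state, and let $\bar\epsilon=T+V+U$. A Gaussian trial function gives

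$$\bar\epsilon\le(1+2a_{\rm sc}\sigma_0)^{1/2}\le1.2 .$$

Transverse scaling gives $V=T+U=\bar\epsilon/2$, and the uncertainty principle gives $TV\ge1/4$. Hence $2U\le\bar\epsilon-1/\bar\epsilon$. Since $\mu=\bar\epsilon+U$, and $c^2\le2U$ by Eq. (18),

$$\mu+\tfrac12c^2\le2\bar\epsilon-1/\bar\epsilon\le\tfrac{47}{30}<1.57 .\tag{20}$$

This completes the proof of Theorem 2.

Let us compare these results with the conditions discussed in Ref. [1]. For sodium, with $a_{\rm sc}=27.5$ Å, the waves were estimated there to be optically resolvable for $\sigma_0$ up to $8\times10^5\ {\rm cm}^{-1}$. This is $a_{\rm sc}\sigma_0=0.22$, so Theorem 2 covers that whole range. Within it the full equation has one subsonic depression for each velocity, as the one-dimensional theory predicts, and no other subsonic solitary wave.

At $\sigma_0\sim10^8\ {\rm cm}^{-1}$, where the one-dimensional theory is confined to very shallow waves, Theorem 1 still applies and includes arbitrarily slow waves. In this regime the Bogoliubov dispersion bends downward and $c_L<c$ [16]. The shallow high-density waves of Ref. [1], whose velocities are close to $c$, lie outside the interval we treat. Uniqueness should not be expected at high density, since several branches are found numerically at one velocity [2].

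We have thus established solitary waves of the three-dimensional equation at every density, and classified the subsonic ones in an explicit low-density range. We have not determined their dynamical stability or treated the borderline velocity $|u|=c_L$. Above the range of Theorem 2, it remains open whether the exceptional null set in Theorem 1 is empty, and whether any localized wave can exceed the Landau velocity.

---

[1] A. D. Jackson, G. M. Kavoulakis, and C. J. Pethick, Phys. Rev. A **58**, 2417 (1998); cond-mat/9803116.

[2] S. Komineas and N. Papanicolaou, Phys. Rev. A **67**, 023615 (2003); **68**, 043617 (2003).

[3] A. Muñoz Mateo and J. Brand, arXiv:1510.01465.

[4] M. Mariş, Ann. of Math. **178**, 107 (2013).

[5] J. Bellazzini and D. Ruiz, arXiv:1911.02820.

[6] C. Gui, S. Lai, G. Qin, and J. Wei, arXiv:2609.08906.

[7] A. de Laire, P. Gravejat, and D. Smets, arXiv:2202.09411; arXiv:2307.06015.

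[8] A. Aftalion, P. Gravejat, and E. Sandier, arXiv:2411.16482; A. Aftalion and L. Nguyen, arXiv:2512.01506.

[9] P. Gravejat and S. Parmeshwar, arXiv:2612.07776.

[10] A. de Laire and S. López-Martínez, arXiv:2111.05828; A. de Laire, G. Dujardin, and S. López-Martínez, arXiv:2304.02334.

[11] J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967).

[12] M. Struwe, Acta Math. **160**, 19 (1988).

[13] K. Kirchgässner, J. Differential Equations **45**, 113 (1982); A. Mielke, *ibid.* **110**, 322 (1994). For sharp gap conditions in parabolic problems, see M. Miklavčič, J. Dynam. Differential Equations **3**, 437 (1991).

[14] M. Willem, *Minimax Theorems* (Birkhäuser, Boston, 1996), Lemma 2.3.

[15] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).

[16] E. Zaremba, Phys. Rev. A **57**, 518 (1998); P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **63**, 045601 (2001).
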